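\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\na}{\nabla}
\newcommand{\tna}{\widetilde{\nabla}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}

\title[The prolongation covariant derivative]
{A short construction of the prolongation covariant derivative
in parabolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammerl, Somberg, Sou\v cek and \v Silhan showed that a tractor connection
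has a canonical modification which prolongs the first BGG operator. We give a
short proof of their theorem. Testing curvature on a section that is parallel
at one point removes the nonlinear terms, and existence and uniqueness then
follow together from one identity. The homogeneity hypothesis turns out to be
unnecessary for uniqueness. The same device shortens the computation of
examples in projective and conformal geometry.
\end{abstract}

\maketitle

\section{Introduction}

To prolong an overdetermined linear equation is to identify its solutions
with the parallel sections of a covariant derivative. For the first BGG
operators of parabolic geometries, an invariant prolongation is singled out by
a condition on its curvature. This was proved in \cite{HSSS1}, and as
Theorem~1.1 of \cite{HSSS2} it is the basis of the examples computed there.
The condition is a quadratic differential equation. We show that it can be
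solved using only the linear estimate that is already needed to define the
BGG operators.

\subsection{The BGG operators}
Fix a regular parabolic geometry $(\mathcal G\to M,\omega)$ of type $(G,P)$
and a finite dimensional $G$-module $\mathbb V$. Let
$V=\mathcal G\times_P\mathbb V$ be the tractor bundle, $\na$ its tractor
covariant derivative, and $d^\na$ the extension of $\na$ to the spaces
$\cE^k(V)$ of $V$-valued forms. We write
$\cB_k\subset\Lambda^kT^*M\otimes V$ for the image of the Kostant
codifferential $\pa^*$, and
\[
\Pi_k:\ker\pa^*\to H_k=\ker\pa^*/\cB_k
\]
for the projection to homology. A section $\sigma$ of $H_k$ has exactly one
representative $L_k\sigma$ with $\pa^*d^\na L_k\sigma=0$, and the BGG
operators are $D_k=\Pi_{k+1}d^\na L_k$, see \cite{CSS,CD}. The construction of
$L_k$ is included in Lemma~\ref{linear}.

\subsection{Prolongation of $D_0$}
Call a covariant derivative $\na+\Phi$ on $V$ \emph{compatible} if the bundle
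map $\Phi:V\to T^*M\otimes V$ has values in $\cB_1$, that is, if $\Phi$ lies
in the image of $\pa^*\otimes\id_{V^*}$. The \emph{admissible} class $\cC$ of
\cite{HSSS1,HSSS2} consists of the compatible covariant derivatives for which
$\Phi$ is homogeneous of degree $\geq1$.

\begin{theorem}\label{main}
Exactly one compatible covariant derivative $\tna$ has curvature
$\widetilde\Om$ satisfying
\[
(\pa^*\otimes\id_{V^*})(\widetilde\Om)=0 .
\]
It belongs to $\cC$.
\end{theorem}

In \cite{HSSS1,HSSS2} uniqueness is asserted only within $\cC$. The
characterization involves no choices, so $\tna$ is an invariant of the
geometry.

\begin{corollary}\label{prol}
The maps $\Pi_0$ and $L_0$ are mutually inverse isomorphisms between
$\ker\tna$ and $\ker D_0$. Moreover $\tna L_0=\widetilde L_1D_0$, where, as in
\cite{HSSS1}, the splitting operator $\widetilde L_1$ is formed with
$d^{\tna}$.
\end{corollary}

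\subsection{Commuting squares for the higher operators}
We also recover the companion statement of \cite[Section 1.3]{HSSS2}.

\begin{proposition}\label{higher}
There is exactly one operator $\tilde d_k:\cE^k(V)\to\cE^{k+1}(V)$ such that
$\tilde d_k-d^\na$ has values in $\cB_{k+1}$ and $\pa^*d^\na\tilde d_k=0$.
The difference $\tilde d_k-d^\na$ is a linear differential operator,
homogeneous of degree $\geq1$. We have $\tilde d_kL_k=L_{k+1}D_k$, and
$\Pi_k$, $L_k$ are mutually inverse isomorphisms between
$\ker\tilde d_k\cap\ker\pa^*$ and $\ker D_k$.
\end{proposition}

\subsection{The method and its sources}
The normalization appears in \cite{H1}, and proofs of existence and uniqueness
are in \cite[Chapter 3]{H2} and \cite[Section 2]{HSSS1}. The proof in
\cite{HSSS1} introduces two filtrations on $\End V$-valued forms and their
associated graded bundles. It estimates wedge products and finds the leading
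part of the change of curvature $d^\na\Phi+\Phi\wedge\Phi$. One induction,
with a choice of lift at each step, then gives existence, and another gives
uniqueness. The later treatments known to us, such as
\cite[Remark 3.41]{Fr} and \cite{GZ}, rely on this construction.

We take two ideas from \cite{H1,HSSS1}: correcting a covariant derivative by
$-\Box^{-1}\pa^*$ of its curvature, and measuring a correction by the degree
of its values. The simplification is the exact identity \eqref{key}. In it the
wedge terms vanish, so they need no estimate. We never compute the change of
curvature or differentiate an $\End V$-valued form, and one argument gives
both halves of the theorem.

The remaining ingredients are standard. Computing curvature in a frame that is
parallel at a point is classical. Lemma~\ref{linear} is the nilpotency behind
the Neumann series of \cite{CD,CSo}. Fixed point iteration along a filtration
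is familiar from Fedosov's construction of flat connections \cite{Fe}. The
deductions in Section~\ref{cons} are essentially those of \cite{H1,HSSS1}.

The theorem is proved in Section~\ref{proof}. Sections~\ref{proj}
and~\ref{conf} are not needed for the proof. They rederive three of the
explicit formulas of \cite{HSSS2}.

\section{Notation}

\subsection{Forms and degrees}
Choose a Weyl structure; one always exists \cite[Section 5.1]{CS}. It
identifies $\Lambda^kT^*M\otimes V$ with the bundle associated to the module
$\Lambda^k\mathfrak p_+\otimes\mathbb V$ of the Levi factor of $P$. The
eigenvalues of the grading element on these modules are called
\emph{degrees}, and $F^j$ denotes the sum of the components of degree
$\geq j$. This is the natural filtration. An operator \emph{raises degree},
or is homogeneous of degree $\geq1$, if it maps sections of $F^j$ to sections
of $F^{j+1}$ for every $j$. Fix an integer $N$ larger than the difference of
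any two degrees.

For a covariant derivative $\na'$ on $V$ we write $d'$ for its extension to
forms. Its curvature $\Om'=d'\na'$ is regarded as a bundle map
$V\to\Lambda^2T^*M\otimes V$, so the condition in Theorem~\ref{main} reads
$\pa^*\circ\Om'=0$.

\subsection{The Laplace--Kostant operator}
We use two basic facts about the Kostant differential $\pa$.

\begin{itemize}
\item[(K)] The bundle maps $\pa$ and $\pa^*$ preserve degrees and square to
zero, and $\Box=\pa\pa^*+\pa^*\pa$ restricts to an automorphism $\pa^*\pa$ of
$\cB_k$.
\item[(R)] The operator $d^\na-\pa$ raises degree.
\end{itemize}

The invertibility in (K) holds because $\pa$ and $\pa^*$ are adjoint, up to
sign, for a positive definite inner product; see \cite{Ko} or
\cite[Section 3.3.1]{CS}. Fact (R) is where regularity enters. In the usual
formula for $d^\na$ on homogeneous vector fields, the term of lowest degree in
$\na_\xi$ is the algebraic action of $\xi$, and by regularity that in
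$[\xi,\eta]$ is the algebraic bracket. These terms make up the formula for
$\pa$.

Put $h=\Box^{-1}\pa^*$. By (K), this bundle map preserves degrees, has the
same kernel and image as $\pa^*$, and satisfies $h\pa=\id$ on $\cB_k$.

\begin{lemma}\label{linear}
Let $\na'\in\cC$ and $S'=\id-h\,d'$.
\begin{itemize}
\item[(a)] The operator $d'd'$ raises degree.
\item[(b)] The operator $S'$ preserves $\Gamma(\cB_k)$ and raises degree there.
\item[(c)] Each coset $\varphi+\Gamma(\cB_k)$ in $\cE^k(V)$ contains exactly
one form annihilated by $\pa^*d'$, namely $(S')^N\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R) and the definition of $\cC$, the operator $d'-\pa$ raises degree. This
gives (a) because $\pa^2=0$, and (b) because $S'=h(\pa-d')$ on
$\Gamma(\cB_k)$. Finally, $S'$ preserves the coset in (c), its fixed points
are the forms annihilated by $\pa^*d'$, and $(S')^N$ is constant on the coset
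by (b).
\end{proof}

\section{The prolongation covariant derivative}

\subsection{Proof of Theorem \ref{main}}\label{proof}
For a compatible covariant derivative $\na'$ put
\[
T(\na')=\na'-h\,\Om' .
\]
Since $h\Om'$ is a bundle map into $\cB_1$, this is again a compatible
covariant derivative. The fixed points of $T$ are the solutions of
$\pa^*\Om'=0$, and $T(\cC)\subset\cC$ by Lemma~\ref{linear}(a).

Let $\na'\in\cC$ and let $\na''$ be compatible. Given $x\in M$ and $v\in V_x$,
choose a section $s$ with $s(x)=v$ and $(\na''s)(x)=0$. The operators $d'$ and
$d''$ differ by a bundle map, so at $x$ we have
$\Om''s=d''\na''s=d'\na''s$. Thus $T(\na'')s=S'\na''s$ at $x$, while
$T(\na')s=S'\na's$ everywhere. Subtracting,
\begin{equation}\label{key}
\bigl(T(\na')-T(\na'')\bigr)v=\Bigl(S'\bigl((\na'-\na'')s\bigr)\Bigr)(x).
\end{equation}
Here $(\na'-\na'')s$ is a section of $\cB_1$. So by Lemma~\ref{linear}(b), if
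$\na'-\na''$ has values in $F^j$, then $T(\na')-T(\na'')$ has values in
$F^{j+1}$. Applying this $N$ times, starting from $\na'=\na$, we obtain
\[
T^N(\na'')=T^N(\na)=:\tna\in\cC\qquad\text{for every compatible }\na''.
\]
The choice $\na''=T(\na)$ shows that $\tna$ is a fixed point of $T$. Any fixed
point $\na''$ satisfies $\na''=T^N(\na'')=\tna$. \qed

\subsection{Parallel sections and commuting squares}\label{cons}

\begin{proof}[Proof of Corollary \ref{prol}]
The form $\tna L_0\sigma$ is congruent to $\na L_0\sigma$ modulo $\cB_1$, so
it represents $D_0\sigma$. It is annihilated by $\pa^*d^{\tna}$ because
$\pa^*\widetilde\Om=0$. By Lemma~\ref{linear}(c) it therefore equals
$\widetilde L_1D_0\sigma$, and it vanishes when $D_0\sigma=0$. Conversely, if
$\tna s=0$ then $\na s\in\Gamma(\cB_1)$. By the definitions of $L_0$ and
$D_0$, this says that $s=L_0\Pi_0s$ and $D_0\Pi_0s=0$.
\end{proof}

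\begin{proof}[Proof of Proposition \ref{higher}]
Let $S=\id-h\,d^\na$. By Lemma~\ref{linear}(c), the two conditions hold if and
only if
\[
\tilde d_k=S^Nd^\na=d^\na-\sum_{i=0}^{N-1}S^ih\,d^\na d^\na .
\]
The sum raises degree by parts (a) and (b). The form $\tilde d_kL_k\sigma$
represents $D_k\sigma$ and is annihilated by $\pa^*d^\na$, so it equals
$L_{k+1}D_k\sigma$. Conversely, if $\pa^*\varphi=0$ and
$\tilde d_k\varphi=0$, then $d^\na\varphi\in\Gamma(\cB_{k+1})$. Hence
$\varphi=L_k\Pi_k\varphi$ and $D_k\Pi_k\varphi=0$.
\end{proof}

\subsection{A rule for computing examples}
In projective and conformal geometry of dimension $n$, a choice of scale gives
\[
\na_a=\xi_a+\sD_a+\sP_{ae}\zeta^e .
\]
Here $\sD$ is the torsion-free connection of the scale, acting on the
components of a tractor, and $\sP$ is its Schouten tensor. The algebraic
actions $\xi_a$ of $TM$ and $\zeta^a$ of $T^*M$ are $\sD$-parallel, and the
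$\zeta^a$ commute. Up to immaterial constants, $\pa^*$ is contraction with
$\zeta^a$, so we take $\Box\beta_b=\zeta^a(\xi_a\beta_b-\xi_b\beta_a)$ on
$\cB_1$.

Put $\beta=(\tna-\na)s$, so that $\zeta^a\beta_a=0$. At a point where
$\tna s=0$ we have $\widetilde\Om s=d^\na\tna s=\Om s+d^\na\beta$, where $\Om$
is the curvature of $\na$. Applying $\pa^*$ gives, at that point,
\begin{equation}\label{rule}
-\Box\beta_b=\zeta^a\Om_{ab}s+\zeta^a\sD_a\beta_b
+\sP_{ae}\zeta^a\zeta^e\beta_b .
\end{equation}
This expresses each component of $\beta$ through those of lower degree. First
derivatives of $s$ are eliminated by $\na s=-\beta$. Since the point and the
value of $s$ there are arbitrary, the resulting algebraic formula holds for
all sections, and it may be differentiated in the next step. No intermediate
covariant derivative or curvature has to be computed.

\section{Projective geometry}\label{proj}

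We use the curvature conventions of \cite{BEG,HSSS2}. The Weyl tensor $W$ and
the tensor $A_{abc}=2\sD_{[a}\sP_{b]c}$ satisfy
$\sD_cW_{ab}{}^c{}_d=(n-2)A_{abd}$. On the injectors $Y_a$, $X$ of the
standard tractor bundle the nonzero actions are
\[
\xi_aX=Y_a,\qquad \zeta^aY_b=-\delta^a_bX,\qquad
\Om_{ab}Y_d=W_{ab}{}^c{}_dY_c-A_{abd}X .
\]
They extend to exterior and symmetric powers as derivations.

\begin{example}
Consider the $\ell$th exterior power, $2\leq\ell<n$, and let
$s=\sigma^{c_1\dots c_\ell}Y_{c_1}\wedge\dots\wedge Y_{c_\ell}+X\wedge\rho$.
The algebraic Bianchi identity gives
\[
\zeta^a\Om_{ab}s=-\tfrac12\ell(\ell-1)\,
W_{pr}{}^{c_2}{}_b\,\sigma^{prc_3\dots c_\ell}\,
X\wedge Y_{c_2}\wedge\dots\wedge Y_{c_\ell}.
\]
The coefficient is trace-free, and on such forms $-\Box=n-\ell$. The other
terms of \eqref{rule} vanish, since $\zeta^a$ annihilates multiples of $X$.
Hence
\[
\tna_bs=\na_bs-\frac{\ell(\ell-1)}{2(n-\ell)}\,
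W_{pr}{}^{c_2}{}_b\,\sigma^{prc_3\dots c_\ell}\,
X\wedge Y_{c_2}\wedge\dots\wedge Y_{c_\ell}.
\]
This is the formula of \cite[Example 3.2]{HSSS2}, except that the correction
is printed there with the opposite sign.
\end{example}

\begin{example}
On the symmetric square let $s=\sigma^{cd}Y_cY_d+\rho^cXY_c+\nu X^2$ and
$\beta_b=\gamma_b{}^cXY_c+\varepsilon_bX^2$. The operator $-\Box$ acts by $n$
on trace-free $\gamma$ and by $2(n-1)$ on $\varepsilon$. So \eqref{rule} gives
\[
n\gamma_b{}^c=-2W_{ab}{}^c{}_d\,\sigma^{ad},\qquad
2(n-1)\varepsilon_b=2A_{abd}\,\sigma^{ad}-\sD_c\gamma_b{}^c .
\]
As $\sD_c\sigma^{ad}=-\delta_c^{(a}\rho^{d)}$ and $W$ is trace-free, we have
$n\,\sD_c\gamma_b{}^c=-2(n-2)A_{abd}\sigma^{ad}$. Therefore
\[
\tna_bs=\na_bs-\tfrac2n\,W_{ab}{}^c{}_d\,\sigma^{ad}XY_c
+\tfrac2n\,A_{abd}\,\sigma^{ad}X^2 .
\]
This is the connection of Eastwood and Matveev \cite{EM}, in the form given in
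\cite[Example 3.4]{HSSS2}.
\end{example}

\section{Conformal geometry}\label{conf}

Let $n\geq3$. In the conventions of \cite{HSSS2}, the Weyl tensor $C$, the
Cotton tensor $A_{abc}=2\sD_{[a}\sP_{b]c}$ and the Bach tensor
$B_{ab}=\sD^pA_{pab}+\sP^{pq}C_{paqb}$ satisfy the standard identities
\[
\sD^dC_{dcab}=(n-3)A_{abc},\qquad \sD^cA_{abc}=0,\qquad
\sD^cB_{bc}=(n-4)\sP^{pq}A_{bpq}.
\]
The nonzero actions on the injectors $Y$, $Z^c$, $X$ are
\begin{gather*}
\xi_aX=Z_a,\qquad \xi_aZ^b=-\delta_a^bY,\qquad
\zeta^aY=Z^a,\qquad \zeta^aZ^b=-g^{ab}X,\\
\Om_{ab}Y=A_{abc}Z^c,\qquad \Om_{ab}Z^d=C_{abc}{}^dZ^c-A_{ab}{}^dX .
\end{gather*}

\begin{example}
Consider a trace-free symmetric $2$-tractor
\[
s=\sigma Y^2+\rho_cYZ^c+\tau_{cd}Z^cZ^d+\nu XY+\mu_cXZ^c+\kappa X^2 .
\]
The Leibniz rule gives
\begin{align*}
\zeta^a\Om_{ab}s={}&-(2A_{bcd}\sigma+C_{bcde}\rho^e)Z^cZ^d\\
&+\bigl((A_{bce}-A_{ebc})\rho^e+2C_{bpcq}\tau^{pq}\bigr)XZ^c
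-2A_{bpq}\tau^{pq}X^2 .
\end{align*}
On $\beta_b=\alpha_{bcd}Z^cZ^d+\gamma_{bc}XZ^c+\varepsilon_bX^2$, with
$\alpha$ and $\gamma$ trace-free and $\alpha_{(bcd)}=0$, the operator $-\Box$
multiplies $\alpha$, $\gamma_{(bc)}$, $\gamma_{[bc]}$, $\varepsilon$ by $3$,
$n$, $n+2$, $2(n-1)$ respectively. Since $\Box$ is injective on $\cB_1$, the
solution of \eqref{rule} has this form, with
\begin{align*}
3\alpha_{bcd}&=-2A_{b(cd)}\sigma-C_{b(cd)e}\rho^e,\\
n\gamma_{(bc)}+(n+2)\gamma_{[bc]}
&=(A_{bce}-A_{ebc})\rho^e+2C_{bpcq}\tau^{pq}-2\sD^a\alpha_{bac},\\
2(n-1)\varepsilon_b
&=-2A_{bpq}\tau^{pq}-\sD^c\gamma_{bc}+2\sP^{cd}\alpha_{bcd}.
\end{align*}
It remains to take two divergences. From $\na s=-\beta$ we substitute
\begin{gather*}
\sD_a\sigma=\rho_a,\qquad
\sD_a\rho_c=2\tau_{ac}-2\sP_{ac}\sigma-\nu g_{ac},\\
\sD_a\tau_{cd}=-\alpha_{acd}-\sP_{a(c}\rho_{d)}-g_{a(c}\mu_{d)} .
\end{gather*}
Using $A_{e[bc]}=-\frac12A_{bce}$, we find
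\[
-6\sD^a\alpha_{bac}=2C_{bpcq}\tau^{pq}-2B_{bc}\sigma
+\bigl((n-5)A_{e(bc)}+\tfrac32(n-1)A_{bce}\bigr)\rho^e,
\]
which gives the value of $\gamma$ in Proposition~\ref{S2} below. Next put
$t_b=A_{bpq}\tau^{pq}$, $u_b=A_{bpq}\sP^{pq}\sigma$,
$v_b=\sP^{pq}C_{bpeq}\rho^e$ and $w_b=B_{be}\rho^e$. Then
$3\sP^{cd}\alpha_{bcd}=v_b-2u_b$, and the four terms of $\gamma$ have
divergences
\begin{align*}
\sD^c(A_{bce}\rho^e)&=2t_b-2u_b+v_b-w_b,\\
\sD^c(C_{bpcq}\tau^{pq})&=(n-3)t_b+\tfrac12v_b-C_{bpcq}\alpha^{cpq},\\
\sD^c(A_{e(bc)}\rho^e)&=-t_b+u_b+\tfrac12(v_b-w_b),\\
\sD^c(B_{bc}\sigma)&=(n-4)u_b+w_b .
\end{align*}
Consequently
\[
3n\bigl(\sD^c\gamma_{bc}-2\sP^{cd}\alpha_{bcd}\bigr)
=(10n-16)t_b-2(n-1)w_b-8C_{bpcq}\alpha^{cpq},
\]
and this determines $\varepsilon$.
\end{example}

\begin{proposition}\label{S2}
On trace-free symmetric conformal $2$-tractors,
\[
\tna_bs=\na_bs+\alpha_{bcd}Z^cZ^d+\gamma_{bc}XZ^c+\varepsilon_bX^2,
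\]
where
\begin{align*}
\alpha_{bcd}&=-\tfrac13\bigl(2A_{b(cd)}\sigma+C_{b(cd)e}\rho^e\bigr),\\
\gamma_{bc}&=\tfrac12A_{bce}\rho^e+\tfrac1{3n}\bigl(8C_{bpcq}\tau^{pq}
+(n-8)A_{e(bc)}\rho^e-2B_{bc}\sigma\bigr),\\
\varepsilon_b&=\tfrac1{3n}\bigl(B_{be}\rho^e-8A_{bpq}\tau^{pq}\bigr)
+\tfrac4{3n(n-1)}C_{bpcq}\alpha^{cpq}.
\end{align*}
\qed
\end{proposition}

After substituting for $\alpha$ in the last line and using $A_{[abc]}=0$, this
agrees with \cite[Proposition 4.4]{HSSS2}. There it is obtained by computing
the curvatures of two intermediate covariant derivatives.

\end{document}
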